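# Donovan's conjecture for profinite blocks with finitely generated defect groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$, and let $\mathcal O=W(k)$. Morita equivalences are $\mathcal O$-linear equivalences of categories of pseudocompact modules. Eisele and MacQuarrie [EM, Question 1.3 and the text following it] ask two questions.

1. For which pro-$p$ groups $D$ do the blocks of profinite groups with defect group $D$ form finitely many Morita classes?
2. Are there always finitely many classes if the pro-fusion system is fixed as well?

For infinite $D$, the following cases were known.

- Over $k$, Franquiz Flores and MacQuarrie [FM2] treated $D=\mathbb Z_p$.
- Over $k$, Eisele, Franquiz Flores and MacQuarrie [EFM] treated the infinite dihedral pro-$2$ group, and the trivial fusion system on a finitely generated $D$.
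- Over $\mathcal O$, [EM] treated $D=\mathbb Z_p^n$.

For finite $D$ the problem is Donovan's conjecture, which is the main theorem of the recent preprint [OA]:

> **(Don)** For each $n$, the blocks over $\mathcal O$ of finite groups with defect groups of order at most $n$ form finitely many Morita classes.

We answer the second question for all finitely generated $D$, and the first for all $p$-adic analytic $D$.

**Theorem A.** *Let $\mathcal F$ be a pro-fusion system on a finitely generated pro-$p$ group $D$. The blocks $\mathcal O[[G]]b$ of profinite groups with defect group $D$ and pro-fusion system $\mathcal F$ form finitely many Morita classes.*

**Theorem B.** *Let $D$ be a $p$-adic analytic pro-$p$ group. The blocks of profinite groups with defect group $D$ form finitely many Morita classes.*

**Theorem C.** *Let $D$ be finitely generated with no nontrivial finite normal subgroup. Every block with defect group $D$ is Morita equivalent to a twisted group algebra $\mathcal O_\alpha[[H]]$. Here $H$ is virtually pro-$p$ with Sylow subgroup $D$, $C_H(O_p(H))\le O_p(H)$, and $\alpha\in H^2(H/O_p(H),k^\times)$.*

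Theorem C contains the classification for $\mathbb Z_p^n$ in [EM]. The next theorem shows that both hypotheses of Theorem A are needed.

**Theorem D.** *There are infinitely many Morita classes of blocks in each of these cases:*

1. *the defect group is free pro-$p$ of a given finite rank $\ge3$, or of rank $2$ if $p$ is odd;*
2. *$p\ge5$, the defect group is $\prod_{\mathbb N}C_p$, and the pro-fusion system is a suitable fixed one.*

**Dependence on (Don).** Theorems A and B use (Don), only in Proposition 8.2. Theorem A contains (Don) as a special case, so this is unavoidable. Independently of the preprint [OA], we prove that Theorem A is equivalent to (Don), and that (Don) implies Theorem B. These implications use the classification of finite simple groups. Theorems C and D use neither (Don) nor the classification.

**Method.** Finiteness at each finite level does not bound the number of inverse limits, as Theorem D shows. We first prove that, within a Morita class, one can choose $G$ so that $|D:O_p(G)|$ is bounded in terms of $\mathcal F$ (§§3–6). We then show that such a block is determined, up to finitely many choices, by blocks of finite groups of bounded defect (§§7–8).

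## 2. Preliminaries

We identify blocks with their idempotents. For finite groups we use standard block theory and fusion theory from [Li, AKO]. In particular, let $M\trianglelefteq H$ and let $P$ be a defect group of a block $b$ of $H$. Then $P\cap M$ is a defect group of a block of $M$ covered by $b$. If $b$ is itself a block of $M$, then $PM/M$ is a Sylow subgroup of $H/M$. Defect groups of blocks of central products are products of defect groups of the factors.

A *pair* $(G,b)$ is a finitely generated virtually pro-$p$ group together with a block. By [EM, Theorem 3.2], every block with finitely generated defect group $D$ becomes a pair after factoring out a normal pro-$p'$ subgroup that acts trivially on it. This changes neither the algebra nor the fusion, so we consider only pairs.

Let $Q$ be an open normal pro-$p$ subgroup of $G$, so $Q\le D$. Let $N=O^p(C_G(Q))$ be the group generated by the $p'$-elements of $C_G(Q)$. Each coset of $Z(Q)$ in $C_G(Q)$ contains at most one such element, so $N$ is finite by Dicman's lemma.

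If $U\trianglelefteq G$ is open, $U\le\Phi(Q)$ and $U\cap N=1$, coprime action identifies $N$ with $O^p(C_{G/U}(Q/U))$. Block idempotents of $G/U$ are supported on the $p'$-elements of $C_{G/U}(Q/U)$. Hence:

$$\text{the blocks of } G,\text{ and of } G/U,\text{ are the } G\text{-orbit sums of blocks of } N. \tag{2.1}$$

For small $U$, the group $D/U$ is a defect group of $b$ in $G/U$ [FM1, Corollary 5.10].

### The pro-fusion system

Take $Q=O_p(G)$ and a primitive idempotent $i\in(\mathcal ONb)^D$ with $\mathrm{Br}_D(i)\neq0$. For all small $U$ it is a source idempotent of $b$ in $G/U$. Indeed, $\ker\mathrm{Br}_{Q/U}$ lies in the radical, and $i$ remains primitive in $(kC_{G/U}(Q/U))^D$ by Green's indecomposability theorem.

Let $\mathcal F_U$ be the resulting fusion system on $D/U$. It is generated by the morphisms whose graphs are the point stabilisers in a $D\times D$-stable basis of $i\mathcal O[G/U]i$ [Li, §8.7]. For $U'\le U$, such a basis at level $U'$ maps onto one at level $U$, so $\mathcal F_U=\mathcal F_{U'}/(U/U')$. By the inverse limit description in [EFM], the block pro-fusion system is $\mathcal F=\varprojlim\mathcal F_U$.

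Define the **set**
$$\Theta(\mathcal F)=\{x^{-1}\alpha(x)\},$$
where $R\le D$ is open, $x\in R$, and $\alpha\in\mathrm{Aut}_{\mathcal F}(R)$ has finite $p'$-order and fixes an open subgroup pointwise. For finite $D$ the last condition is vacuous.

**Lemma 2.1.**

(a) *Every morphism of $\mathcal F$ is induced by an element of $G$, and $\Theta(\mathcal F)$ is finite.*

(b) *Suppose $b$ is a block of $N$, with fusion system $\mathcal N$. Then $\mathrm{Aut}_{\mathcal F}(Q)=\mathrm{Aut}_G(Q)$ and $|\Theta(\mathcal N)|\le|\Theta(\mathcal F)|$.*

(c) *If two pairs satisfy $\mathcal F_{U_n}\cong\mathcal F'_{U'_n}$ along cofinal sequences, then $(D,\mathcal F)\cong(D',\mathcal F')$.*

*Proof.* (a) The first assertion follows by compactness. So each $\alpha$ in the definition of $\Theta$ is induced by a $p'$-element with open centraliser. By Schur–Zassenhaus, $G$ has finitely many classes of $p'$-elements. Those with open centraliser therefore form a finite normal subset of $G$, and yield finitely many commutators.

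(b) The idempotent $b$ is a $G$-stable block of $C_{G/U}(Q/U)$, which gives the first assertion. For $R\le D\cap N$, let $e_R$ be the unique block of $C_N(R)$ with $\mathrm{Br}_R(i)e_R\neq0$ [AKO, §IV.2]. The Brauer pairs $(R,e_R)$ define $\mathcal N$. Since $C_N(R)$ is normal of $p$-power index in $C_{G/U}(RQ/U)$, a unique block of the latter covers $e_R$, and it is the block determined by $i$. Thus every element of $\mathrm{Aut}_{\mathcal N}(R)$ extends, by the identity on $Q$, to an element of $\mathrm{Aut}_{\mathcal F}(RQ)$.

(c) For each $j$, almost all the given isomorphisms induce isomorphisms between the finite quotients of $D$ and $D'$ by the $j$th terms of their Frattini series. So a subsequence converges to an isomorphism $D\to D'$. This isomorphism and its inverse preserve fusion at every finite level. ∎

## 3. Minimal pairs

Call two pairs *equivalent* if they are Morita equivalent and have isomorphic $(D,\mathcal F)$. The reductions in this section are profinite versions of familiar ones; compare [AE, Proposition 6.1].

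**Lemma 3.1.** *Suppose $b$ covers a $G$-stable nilpotent block $d$ of a finite normal subgroup $M$. Then $(G,b)$ is equivalent to a pair $(G',b')$ with $G'/(P\times Z')\cong G/M$, where $P$ is a finite normal $p$-subgroup and $Z'$ is a central $p'$-subgroup.*

*Proof.* Choose a small $U$ with $U\cap M=1$, and put $X=G/UM$. Let $P^+$ be a defect group of the $G/U$-algebra $\mathcal OMd$. The Külshammer–Puig theorem ([KP, Theorems 1.8 and 1.12]; see also [CMT]) provides:

- an extension $H$ of $X$ by $P\times Z'$, containing $P^+$ as a Sylow subgroup;
- a full idempotent $j\in(\mathcal OMd)^{P^+}$ and a block $\eta$ of $Z'$;
- an endopermutation $\mathcal OP^+$-module $V$ and an isomorphism of $X$-graded interior $P^+$-algebras
$$j\mathcal O[G/U]j\cong\mathrm{End}(V)\otimes\mathcal OH\eta .$$

We have $G=G/U\times_XG/M$. Put $G'=H\times_XG/M$, and pull the isomorphism back along $G/U'M\to X$ for all $U'\le U$. In the limit,
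$$j\mathcal O[[G]]j\cong\mathrm{End}(V)\otimes\mathcal O[[G']]\eta.$$
Let $b'$ correspond to $b$. At each finite level the Morita equivalence has endopermutation source, so it preserves the fusion system [Li, §9.11]. Apply Lemma 2.1(c). ∎

Let $\nu(G)$ be the product of the orders of the nonabelian composition factors of $G/O_p(G)$. It does not increase on passing to open subgroups or quotients. In an equivalence class of pairs, minimise first $\nu(G)$ and then $|G:O_p(G)O_{p'}(Z(G))|$. Finally, factor out the kernel of $G\to(\mathcal O[[G]]b)^\times$, which is a $p'$-group. Call the result a *minimal pair*.

For a minimal pair write
$$Q=O_p(G),\qquad Z=O_{p'}(Z(G)),\qquad N=O^p(C_G(Q)).$$
Let $E$ be the product of the components of $N$, and let $G_0$ be the kernel of the action of $G$ on the set of components.

**Lemma 3.2.** *For a minimal pair:*

(a) *every block of a finite normal subgroup $M$ covered by $b$ is $G$-stable; in particular $b$ is a block of $N$;*

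(b) *if this block of $M$ is nilpotent, then $M\le QZ$;*

(c) *the block of each component lying under $b$ is not nilpotent;*

(d) *$C_N(E)=Z(N)=(N\cap Q)Z$, $\;C_G(QE)=Z(Q)Z$, and $O_p(C_G(E)/QZ)=1$.*

*Proof.* (a) By Fong–Reynolds reduction [EM, §4] and Lemma 2.1(c), the stabiliser carries an equivalent pair. It contains $QZ$, so it equals $G$ by minimality. Now use (2.1).

(b) Apply Lemma 3.1 to $MZ$. The second invariant of the new pair is at most $|G:QZM|$.

(c) Apply (b) to the normal closure of the component.

(d) By (b), $F(N)=(N\cap Q)Z$, which is central in $N$. This gives the first assertion. It follows that $C_G(QE)$ is the direct product of $Z$ and a normal pro-$p$ subgroup of $G$. So is the preimage of $O_p(C_G(E)/QZ)$. Both therefore lie in $QZ$. ∎

**Proof of Theorem C.** Take a minimal pair. Then $D\cap N=1$, so $N=Z$ by Lemma 3.2(b). Thus $b$ is a block of $Z$, the group $D$ is Sylow in $G$, and $C_G(Q)=Z(Q)Z$. Take $H=G/Z$, and let $\alpha$ be the class determined by $b$ and the central extension $G/Q\to G/QZ$. ∎

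## 4. The number of components

A nilpotent block can cover a non-nilpotent block. So fusion inside a component need not appear in $\mathcal F$. We show that minimality of $\nu$ prevents a component from being entirely hidden.

**Lemma 4.1.** *Let $M\trianglelefteq H$ be finite groups, let $b$ cover an $H$-stable block $d$ of $M$, and let $(P,e)$ be a maximal $d$-Brauer pair. There is a $b$-Brauer pair $(P,f)$ with $fe\neq0$. If it is unique, the fusion system of $d$ at $(P,e)$ is contained in that of $b$ at any maximal pair containing $(P,f)$.*

*Proof.* We have $0\neq\mathrm{Br}_P(b)=\mathrm{Br}_P(b)\mathrm{Br}_P(d)$, and $\mathrm{Br}_P(d)$ is the sum of the $N_M(P)$-conjugates of $e$. This gives existence. If $f$ is unique, then $N_M(P,e)$ fixes it.

For $R\le P$, let $(R,e_R)\le(P,e)$ and $(R,f_R)\le(P,f)$. If $R\trianglelefteq R'$, then $\mathrm{Br}_{R'}(f_Re_R)f_{R'}e_{R'}=f_{R'}e_{R'}$. By downward induction, $f_R$ covers $e_R$. By Alperin's fusion theorem and the Frattini argument, it remains to show that, for centric $R$, every $p$-element $g\in N_M(R,e_R)$ fixes $f_R$.

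Let $C$ be the stabiliser of $e_R$ in $C_H(R)$. The block $e_R$ has one simple module. So the quotient of $kCe_R$ by the ideal generated by $J(kC_M(R)e_R)$ is a matrix algebra tensored with a twisted group algebra of $C/C_M(R)$. Since $[g,C]\le C_M(R)$, the element $g$ preserves each one-dimensional homogeneous component of the second factor. Being a $p$-element, it acts trivially on that factor. So it fixes all simple $kCe_R$-modules, and hence all blocks of $C_H(R)$ covering $e_R$. ∎

We also use a theorem of Dade [Da, §3]. Let $c$ be a stable block of a normal subgroup of a finite group $H$, and let $H[c]$ consist of the elements acting as inner automorphisms on its block algebra. Then each block of $H[c]$ covering $c$ is covered by a unique block of $H$.

**Proposition 4.2.** *A minimal pair has at most $|\Theta(\mathcal F)|$ components.*

*Proof.* Put $N_0=N\cap G_0$. By Lemma 3.2(d) and the Schreier conjecture, $N_0/E$ is solvable. Define $M$ by $M/E=O_{p'}(N_0/E)$. Let $d$ be the block of $M$ under $b$, with maximal pair $(P,e)$ and fusion system $\mathcal E$. Note that $P\le E$.

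**Step 1: $|\Theta(\mathcal E)|\le|\Theta(\mathcal F)|$.** By Lemma 3.2(c), $P$ meets every component noncentrally, so $C_N(P)\le N_0$. Let $C$ be the stabiliser of $e$ in $C_N(P)$. By the Frattini argument, $K=C/C_M(P)$ is isomorphic to a normal subgroup of $N_0/M$. Thus $K$ is solvable and $O_{p'}(K)=1$.

The block $e$ is nilpotent. By Külshammer–Puig, $\mathcal OCe$ is Morita equivalent to a twisted group algebra of an extension of $K$ by a $p$-group. This extension is solvable with trivial $p'$-core, so its $p$-core is self-centralising, and the twisted group algebra has one block. Thus a unique block of $C_N(P)$ covers $e$. Apply Lemmas 4.1 and 2.1(b).

Call a component *visible* if it is not centralised by $\Theta(\mathcal E)$.

**Step 2: if $L$ is visible, then $\Theta(\mathcal E)$ meets $L\setminus Z(L)$.** We have $P=(P\cap L)C_P(L)$. Let $R$ be centric and radical in $\mathcal E$. The group $R_1=P\cap L\cap RC_E(L)$ is the unique Sylow $p$-subgroup of $L\cap RC_E(L)$, so $N_M(R)$ normalises it. Hence $N_{RR_1}(R)$ induces a normal $p$-subgroup of $\mathrm{Aut}_{\mathcal E}(R)$. This forces $R_1\le R$, so $R=(R\cap L)C_R(L)$.

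Suppose $\Theta(\mathcal E)\cap L\subseteq Z(L)$. Then, for each such $R$, all $p'$-elements of $\mathrm{Aut}_{\mathcal E}(R)$ act trivially on $R/C_R(L)$. By Alperin's fusion theorem, every morphism of $\mathcal E$ agrees modulo $C_P(L)$ with conjugation by an element of $P$. So $\Theta(\mathcal E)\subseteq C_P(L)$, a contradiction.

There are therefore at most $|\Theta(\mathcal F)|$ visible components. Let $E_2$ be their product, and let $E_1$ be the product of the other components. Both are normal in $G=MN_G(P,e)$. We show that $E_1=1$.

**Step 3: enlarging $G$.** Let $c$ be the block of $E_2$ under $b$, and put $A=\mathcal OE_2c$. Regard $G$ as a subgroup of $(\mathcal O[[G]]c)^\times$. Let $W=M[c]$, so that $E\le W\trianglelefteq G$, and put $m=|W:E|$, which is prime to $p$.

Let $\mathcal U$ be the group of units of $A$ that act on $A$ like some element of $W$. Then $E_2\trianglelefteq\mathcal U$. The image of $Z(A)^\times$ in $\mathcal U/E_2$ is central, of index dividing $m$. It is $m$-divisible and has finite $m$-torsion. By transfer, the $m$th power map is a homomorphism from $\mathcal U/E_2$ onto this central subgroup.

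Let $E^\sharp/E_2$ be its kernel. It is a finite solvable $p'$-group. Moreover $G$ normalises $E^\sharp$, and $\mathcal U=E^\sharp Z(A)^\times$. For $H\in\{W,M,G\}$ put $H^\sharp=E^\sharp H$. Then $H^\sharp/E^\sharp\cong H/E_2$ and $\nu(G^\sharp)=\nu(G)$. Also $Q$ centralises $M^\sharp$.

Write $[u]$ for the basis element of $\mathcal OE^\sharp$ given by $u\in E^\sharp\subseteq A$. The map $u\mapsto[u]u^{-1}$ is a homomorphism into the centraliser of $A$ in $\mathcal OE^\sharp c$, and is trivial on $E_2$. Hence
$$\mathcal OE^\sharp c\cong A\otimes\mathcal O[E^\sharp/E_2].$$
The trivial character of the second factor gives a $G$-stable block $\varepsilon$ of $E^\sharp$ with $A\cong\mathcal OE^\sharp\varepsilon$. Comparing graded components, multiplication by $\varepsilon$ is an isomorphism of interior $H$-algebras
$$\mathcal O[[H]]c\longrightarrow\mathcal O[[H^\sharp]]\varepsilon .$$
Since $|H^\sharp:H|$ is prime to $p$, it preserves defect groups and source algebras at each finite level. Thus $(G^\sharp,b\varepsilon)$ is equivalent to $(G,b)$, and $d\varepsilon$ has fusion system $\mathcal E$.

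**Step 4: removing $E_1$.** Put $M_1=C_{M^\sharp}(E_2)$, a normal subgroup of $G^\sharp$ containing $E_1$. By construction, $M^\sharp[\varepsilon]=W^\sharp$ is the central product $E^\sharp M_1$. The block of $W^\sharp$ under $b\varepsilon$ is stable, by Lemma 3.2(a) applied to $W$. It covers a unique block $d_1$ of $M_1$, which is therefore $G^\sharp$-stable.

Let $(P_1,e_1)$ be a maximal $d_1$-pair. If $(P_1,f)$ is a $d\varepsilon$-Brauer pair with $fe_1\ne0$, then $f$ covers the block $\varepsilon e_1$ of
$$E^\sharp C_{M_1}(P_1)=C_{M^\sharp}(P_1)[\varepsilon].$$
By Dade's theorem $f$ is unique. By Lemma 4.1, the fusion system $\mathcal E_1$ of $d_1$ lies in an $M^\sharp$-conjugate of $\mathcal E$. So $\Theta(\mathcal E_1)$ centralises $E_1$.

The set $\Theta(\mathcal E_1)$ also centralises $E_2$ and consists of $p$-elements of $E$. It therefore lies in $O_p(Z(E))\le Q$, and is central in $M^\sharp$. By coprime action $\mathcal E_1$ has no nontrivial $p'$-automorphisms, so $d_1$ is nilpotent.

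Lemma 3.1 now gives an equivalent pair with invariant $\nu(G^\sharp/M_1)$. Minimality of $\nu$ forces $E_1=1$. ∎

## 5. A bound for quasisimple groups

**Proposition 5.1.** *Let $L$ be quasisimple, with a non-nilpotent block whose defect group $P$ satisfies $|P:P\cap Z(L)|\le n$. Then $|Z(L)|_p$ and $|\mathrm{Out}(L)|_p$ are bounded in terms of $p$ and $n$.*

*Proof.* We may discard the alternating groups and finitely many other simple groups. Passing to the universal cover, assume $L=\mathbf G^F$, with $\mathbf G$ simple and simply connected in characteristic $r$. If $r=p$, the block has full defect [CE, Theorem 6.18], so $|L|$ is bounded. Assume $r\ne p$.

Write $q=r^f$ for the field parameter, or $q^2=r^f$ for Suzuki and Ree groups. The order of $\mathrm{Out}(L/Z(L))$ divides $6f|Z(L)|$ [GLS, §2.5]. We must bound $z=|Z(L)|_p$ and $f_p$.

We use the following description [FS, Br]. Suppose $p^a=(q-\epsilon)_p>1$, where $\epsilon=\pm1$. A block of $\mathrm{SL}_m(\epsilon q)$ is covered by the block of $\mathrm{GL}_m(\epsilon q)$ labelled by a semisimple $p'$-element $s$. It has a defect group $P$ which is the determinant-one subgroup of a Sylow subgroup of
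$$C(s)=\prod_i\mathrm{GL}_{m_i}((\epsilon q)^{d_i}).$$
With $\rho=\sum m_i$, this gives
$$|P|\ge p^{a(\rho-1)}\prod_i(d_i)_p^{m_i}. \tag{5.1}$$

**Bounding $z$.** Outside the case just described, $z\le4$. In that case $z=\min(p^a,m_p)$. If $\rho\ge3$, then (5.1) gives $z\le n$. If $\rho=2$ and $m=2d_1$, it gives $z\le2n$.

Otherwise $C(s)$ is a torus with one factor, or with two factors and $d_1\ne d_2$. Consider the weights of $P$ on the natural module over $\overline{\mathbb F}_r$. Under $\lambda\mapsto\lambda^{\epsilon q}$ they form one orbit, or two orbits of different total multiplicity. Each orbit has $p$-power length. The action of $N_L(P)$ on the weights commutes with this map and preserves multiplicities. So each $p'$-element of $N_L(P)$ fixes every weight and centralises $P$. As $P$ is abelian, the block is nilpotent, a contradiction.

Thus $z$ and $|P|$ are bounded. It now suffices to show that **$f_p>|P|>1$ forces the block to be nilpotent**. Assume this inequality. We repeatedly use that $p\mid r^{fj}-1$ implies $f_p\mid r^{fj}-1$, and likewise for $r^{fj}+1$ if $p$ is odd.

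**Reduction to quasi-isolated blocks.** Take the smallest Levi subgroup of $\mathbf G^*$ containing the full centraliser of the semisimple label. By [BDR, Theorem 7.7], our block has the same defect group and fusion system as a quasi-isolated block of the dual Levi subgroup $\mathbf M^F$.

The group $[\mathbf M,\mathbf M]^F$ is a direct product of groups $H$ of simple simply connected type, whose field exponents are multiples of $f$. The covered block of each $H$ is quasi-isolated, with a defect group $R$ of order at most $|P|$. It suffices to show that each $R$ is central in $H$. For then all commutators $x^{-1}\alpha(x)$ in the fusion system are central in $\mathbf M^F$, which gives nilpotency.

From now on $q$, $f$ and $F$ refer to $H=\mathbf H^F$, so $|R|<f_p$. For $x\in Z(R)$ put $\mathbf Z_x=Z^\circ(C_{\mathbf H}(x))$. Since $R$ is a defect group of a block of $C_H(x)$, it contains the Sylow $p$-subgroup of $\mathbf Z_x^F$. Hence
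$$|\mathbf Z_x^F|_p<f_p. \tag{5.2}$$

*(i) $H=\mathrm{SL}_m(\epsilon q)$ with $p\mid q-\epsilon$.* If $(p,\epsilon)\neq(2,-1)$, then $p^a\ge f_p$. So $\rho=1$ by (5.1). Then $|R|=m_p<p^a$, and $R$ is central.

Let $(p,\epsilon)=(2,-1)$. Since $f_2\mid q-1$ and $(q+1)_2=2$, the bound on $|R|$ forces all $m_i=1$ and all $d_i$ odd. Thus $|R|=2^{\rho-1}$. The label $s$ is regular and has quasi-isolated image in $\mathrm{PGL}_m$. So its eigenvalues form a coset of $\mu_m$, and $m$ is odd.

The map $\lambda\mapsto\lambda^{-q}$ is an affine permutation of this coset, of odd order and with $\rho$ cycles. So $-q$ has odd order modulo each prime $\ell\mid m$. Hence $q$ has even order modulo $\ell$, and $\ell\equiv1\pmod{f_2}$. An affine permutation of odd order of $\mathbb Z/\ell$ has either one cycle or $1+(\ell-1)/h$ cycles with $h$ odd. Both numbers are $1$ modulo $f_2$. Fibring $\mathbb Z/m$ over $\mathbb Z/(m/\ell)$ and using induction gives $\rho\equiv1\pmod{f_2}$. Since $\rho\le|R|<f_2$, we get $\rho=1$ and $R=1$.

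*(ii) Other classical groups, $p$ odd.* If $x\ne1$, its eigenspace decomposition shows that $|\mathbf Z_x^F|_p$ is nontrivial and is the $p$-part of a product of factors $q^j\pm1$. This contradicts (5.2), so $R=1$.

*(iii) Symplectic and spin groups, $p=2$.* A quasi-isolated element of odd order is trivial [Bo], and the only unipotent block is principal [CE, Theorem 21.14]. Then $|R|\ge f_2$, so this case does not occur.

*(iv) Exceptional groups, including ${}^3D_4$ but not Suzuki or Ree groups, with $p$ bad or $p\le3$.* Let $e$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$; in the latter case $e=1$ here. The block is labelled by an $e$-split Levi subgroup $\mathbf L$ and an $e$-cuspidal character of quasi-central defect. Some defect group contains $Z(\mathbf L)^F_p$, and the defect group is central if $\mathbf L=\mathbf H$. See [En, Théorème A], [KM1, Theorem 1.2 and §6] and [KM2, Theorem 6.5]. If $\mathbf L\ne\mathbf H$, then $|R|\ge\Phi_e(q)_p\ge f_p$. So $R$ is central.

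*(v) The same groups, with $p\ge5$ good.* Suppose $x\in Z(R)$ has order $p$. Its centraliser is a Levi subgroup and $x\in\mathbf Z_x$ [CE, §13.2]. By (5.2), $\Phi_e$ does not divide the order polynomial of $\mathbf Z_x$. So some $\Phi_{ep^j}$ with $j\ge1$ does.

By the order formulas, $j=1$, $e\le2$, and either $p=5$ in type $E_6$ or $E_7$, or $p=7$ in type $E_7$ or $E_8$. In each case $\Phi_{ep}$ occurs once in $|H|$, and a Sylow $\Phi_{ep}$-torus $\mathbf T$ is a Coxeter torus of a subgroup $\mathrm{SL}_p(\pm q)$. We may take $\mathbf T\le\mathbf Z_x$. Then $\langle x\rangle=\mathbf T^F_p$ is the centre of this $\mathrm{SL}_p$. So the $\mathrm{SL}_p$ centralises $x$, and hence centralises $\mathbf T$. This is absurd, so $R=1$.

*(vi) Suzuki and Ree groups.* Here $f$ is odd, so $p$ is odd. Suppose $p\ge5$ and $x\ne1$. Then $x\in\mathbf Z_x^F$, and $F^{48}$ acts on $\mathbf Z_x$ as the $r^{24f}$th power map. By coprime action, the Sylow $p$-subgroup of $\mathbf Z_x^F$ is a nontrivial direct factor of a homocyclic group of exponent $(r^{24f}-1)_p$. This contradicts (5.2).

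If $p=3$, then $H$ has type ${}^2F_4$ and the block is unipotent. It is principal or of defect zero [Ma, Bemerkung 1]. The bound on $|R|$ excludes the principal block. ∎

## 6. Bounding the index of $O_p(G)$

A finitely generated pro-$p$ group can have arbitrarily large finite normal subgroups. The next lemma deals with this. Derived subgroups are taken to be closed.

**Lemma 6.1.** *Every finitely generated pro-$p$ group $D$ has a finite normal subgroup $P^*$ with the following property. If $P$ and $C$ are closed normal subgroups, $P$ is finite, and $(D/PC)'$ is cyclic, then $P\le P^*C$.*

*Proof.* The module $D'/D''$ is finitely generated over the Noetherian ring $\mathbb Z_p[[D/D']]$. So $D/D''$ satisfies the maximal condition on closed normal subgroups. Choose a finite normal $P^*$ with $P^*D''$ maximal. Then $P\le P^*D''$.

Let $\bar P$ be the image of $P$ in $H=D/P^*C$, so $\bar P\le H''$. The group $H'/[\bar P,H]$ is cyclic modulo a central subgroup, hence abelian. Thus $\bar P\le[\bar P,H]$, which forces $\bar P=1$. ∎

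**Proposition 6.2.** *For minimal pairs with given $(D,\mathcal F)$, the numbers $|D:Q|$ and $|N\cap Q|$ are bounded.*

*Proof.* By Proposition 4.2, $D_0=D\cap G_0$ has bounded index in $D$. So there are finitely many possibilities for $D_0$.

Let $L$ be a component, and put $P=D\cap L$ and $C=C_{D_0}(L)$. The group $D_0\cap LC_{G_0}(L)$ is a defect group of a block of a central product, so it equals $PC$. Thus $D_0/PC$ embeds in $\mathrm{Out}(L/Z(L))$. Sylow subgroups of outer automorphism groups of simple groups have cyclic derived subgroups; for Lie type this follows from [GLS, Theorem 2.5.12]. So Lemma 6.1 bounds $|PC/C|=|P:P\cap Z(L)|$.

Propositions 5.1 and 4.2 now bound $|Z(E)|_p$, $|\mathrm{Out}(E)|_p$ and $|D:C_D(E)|$.

The group $N/E$ has no nontrivial $p$-quotient. By transfer, its central subgroup $(N\cap Q)E/E$ lies in the derived subgroup of a Sylow $p$-subgroup. By Lemma 3.2(d), its index in that Sylow subgroup is at most $|\mathrm{Out}(E)|_p$. Schur's theorem therefore bounds its order. This bounds $|N\cap Q|$.

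Finally, fix one pair $(G^*,b^*)$ realising $(D,\mathcal F)$, and put $Q^*=O_p(G^*)$, an open normal subgroup of $D$. By Lemma 2.1(a) for $G^*$, the group $\mathrm{Aut}_{Q^*}(Q)$ is normal in $\mathrm{Aut}_{\mathcal F}(Q)=\mathrm{Aut}_G(Q)$. By Lemma 3.2(d), $C_G(E)/QZ$ embeds in $\mathrm{Out}_G(Q)$ and has trivial $p$-core. So $C_{Q^*}(E)$ maps trivially to it, which gives $Q^*\cap C_D(E)\le Q$. This bounds $|D:Q|$. ∎

## 7. Changing the extension class

The next result says that a block depends on the class of an extension by $Q$ only through its restriction to the defect group. Compare [Pu] for central extensions. The proof combines Gaschütz's averaging argument with Puig's method of lifting homomorphisms.

**Proposition 7.1.** *Let $G_1,G_2$ be extensions of a finite group $H$ by a finitely generated pro-$p$ group $Q$, with the same outer action $H\to\mathrm{Out}(Q)$. Let $b_j$ be a $G_j$-stable block of $N_j=O^p(C_{G_j}(Q))$, and suppose that $b_1,b_2$ have the same image in $\mathcal OH$.*

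*Let $D_1$ be a defect group of $b_1$ in $G_1$, and let $D_2$ be the preimage of $D_1/Q$ in $G_2$. Suppose some isomorphism $\theta:D_1\to D_2$ induces the identity on $Q$ and on $D_1/Q$. Then $\mathcal O[[G_1]]b_1\cong\mathcal O[[G_2]]b_2$.*

*Proof.* Assume until Step 4 that $Q$ is finite.

**Step 1: a common cover.** Let $\Delta\le G_1\times G_2$ consist of the pairs with the same image in $H$ and in $\mathrm{Aut}(Q)$. It maps onto both factors. The subgroup $A=1\times Z(Q)$ and the diagonal copy $Q_\Delta$ of $Q$ are normal in $\Delta$. Put $\tilde Q=A\times Q_\Delta$. Then $\Delta/A=G_1$ and $\Delta/\tilde Q=H$.

The groups $O^p(C_\Delta(\tilde Q))$, $N_1$ and $N_2$ are central $p$-extensions of the same subgroup $\bar N\le H$, so their blocks correspond. By (2.1), there is a block $\tilde b$ of $\Delta$ mapping to $b_1$ and $b_2$. The image in $G_1$ of a defect group $\tilde D$ of $\tilde b$ contains a defect group of $b_1$. Both $|\tilde D:\tilde Q|$ and $|D_1:Q|$ equal $|H:\bar N|_p$ times the order of a defect group of the corresponding block of $\bar N$. So we may take $\tilde D$ to be the preimage of $D_1$.

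Fix a source algebra $\tilde{\mathcal A}=i\mathcal O\Delta i$, with fusion system $\tilde{\mathcal F}$ on $\tilde D$. The graph $K_0$ of $\theta$ is a complement to $A$ in $\tilde D$ containing $Q_\Delta$.

**Step 2: a stable complement.** We find a complement $K\ge Q_\Delta$ with the following property.

> (∗) If $\tilde Q\le R\le\tilde D$ and $\varphi\in\mathrm{Hom}_{\tilde{\mathcal F}}(R,\tilde D)$, then $\varphi(R\cap K)$ is $A$-conjugate into $K$.

By [BLO, Proposition 5.5], there is a finite $(\tilde D,\tilde D)$-biset $\Omega$ such that:

- its point stabilisers are graphs of morphisms of $\tilde{\mathcal F}$;
- $|\Omega/\tilde D|$ is prime to $p$;
- for every $\varphi:R\to\tilde D$ in $\tilde{\mathcal F}$, the restrictions of $\Omega$ along $\varphi$ and along the inclusion are isomorphic $(R,\tilde D)$-bisets.

Let $\Omega_0\subseteq\Omega$ be the preimage of the fixed point set $(\Omega/\tilde D)^{\tilde Q}$. The size $m$ of this fixed point set is prime to $p$. Morphisms of $\tilde{\mathcal F}$ preserve $A$ and $Q_\Delta$. So on the left $\tilde D$-set $\Omega_0/K_0$, the group $Q_\Delta$ acts trivially, and $A$ acts freely with $m$ orbits.

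Let $\mathcal T$ be the set of transversals of these orbits, where $\{x_j\}$ is identified with $\{a_jx_j\}$ whenever $\prod a_j=1$. Then $\tilde D$ acts on $\mathcal T$, and $A$ acts regularly because $p\nmid m$. Let $K$ be a point stabiliser.

For $\varphi$ as in (∗), the biset isomorphism preserves $\Omega_0$. It induces a bijection $h$ of $\mathcal T$ with $h(rt)=\varphi(r)h(t)$. So $\varphi(R\cap K)$ fixes a point of $\mathcal T$, which proves (∗).

**Step 3: splitting the source algebra.** Let $\mathcal A_j$ be the image of $\tilde{\mathcal A}$ in $\mathcal OG_j$. Choose a $\tilde D\times\tilde D$-stable basis $\mathcal B$ of $\tilde{\mathcal A}$. Then $A\backslash\mathcal B$ is a basis of $\mathcal A_1$.

The stabiliser of $x\in\mathcal B$ is the graph of some $\varphi$ as in (∗). Replacing $x$ by a suitable $ax$ with $a\in A$, we have $\varphi(R\cap K)\le K$. Then $x$ and $Ax$ have the same stabiliser in $K\times K$. Hence $\tilde{\mathcal A}\to\mathcal A_1$ has an $\mathcal OK$-bimodule section $s$. The kernel $I$ of this map lies in the radical.

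A source algebra is relatively separable over the group algebra of its defect group [Li, §6.4]. Passing to the quotient $\mathcal A_1$, we obtain
$$\sum u_l\otimes v_l\in\mathcal A_1\otimes_{\mathcal OK}\mathcal A_1$$
commuting with $\mathcal A_1$ and satisfying $\sum u_lv_l=1$.

Suppose $\delta(x,y)=s(xy)-s(x)s(y)$ takes values in $I^n$. Then $t(x)=\sum s(u_l)\delta(v_l,x)$ is a bimodule map into $I^n$. The cocycle identity for $\delta$ gives
$$\delta(x,y)+t(xy)\equiv s(x)t(y)+t(x)s(y)\pmod{I^{n+1}}.$$
So $s+t$ is multiplicative modulo $I^{n+1}$. Iterating gives a section that is a homomorphism of interior $K$-algebras.

Compose this section with $\tilde{\mathcal A}\to\mathcal A_2$. Since $Q_\Delta\le K$, we get a homomorphism of interior $Q$-algebras $\mathcal A_1\to\mathcal A_2$. It induces the identity on their common image in $\mathcal OH$. Both algebras are free $\mathcal OQ$-modules, so it is an isomorphism by Nakayama's lemma.

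Let $i_j$ and $\bar i$ be the images of $i$ in $\mathcal OG_j$ and $\mathcal OH$. The projective right $\mathcal A_j$-modules $\mathcal OG_ji_j$ correspond under this isomorphism, since both lift $\mathcal OH\bar i$. Taking endomorphism algebras gives $\mathcal OG_1b_1\cong\mathcal OG_2b_2$. For every characteristic subgroup $V$ of $Q$, this isomorphism matches the ideals generated by $V-1$.

**Step 4: the limit.** For general $Q$, let $(U_n)$ be its Frattini series. For large $n$, the finite case gives isomorphisms $\mathcal O[G_1/U_n]b_1\to\mathcal O[G_2/U_n]b_2$ that descend to all earlier levels. Up to inner automorphisms there are finitely many at each level, because blocks of finite groups have finite Picard groups over $\mathcal O$ [Ei]. By König's lemma we can choose them compatibly up to inner automorphisms. Units lift, so we can make them exactly compatible. Now take the inverse limit. ∎

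## 8. Finiteness

The following lemma appears in [OA, §3] and builds on ideas from [Ei]. We include a short proof along similar lines.

**Lemma 8.1.** *Let $\Lambda$ be an $\mathcal O$-order whose derivations are all inner, and let $Y$ be a finite group. Then $\Lambda$ has finitely many $Y$-gradings up to conjugation by units.*

*Proof.* Record a grading by its projections $\pi=(\pi_y)\in\mathcal O^m$. Gradings are defined by equations of degree at most two. Let $T_\pi$ be the tangent lattice at $\pi$. It is a direct summand of $\mathcal O^m$, say of rank $d$.

If $\pi'$ is a first-order deformation of $\pi$, then $\sum_y\pi'_y\pi_y$ is an infinitesimal algebra automorphism carrying $\pi$ to $\pi'$. By hypothesis it is inner. So the differential of the orbit map $u\mapsto{}^u\pi$ has image $T_\pi$.

Choose a coordinate projection $\mathrm{pr}:\mathcal O^m\to\mathcal O^d$ that is bijective on $T_\pi$. The map $u\mapsto\mathrm{pr}({}^u\pi)$ is smooth at $1$. By Hensel's lemma, every $v\in\mathcal O^d$ whose reduction lies in a certain dense open subset of $k^d$ is its value at a smooth point $u$. Then $\mathrm{pr}$ is bijective on $T_{{}^u\pi}$. So, over the fraction field, ${}^u\pi$ is an isolated solution of the grading equations together with $\mathrm{pr}=v$.

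One $v$ serves for any finite set of orbits with the same projection. By Bézout's theorem there are at most $2^m$ such orbits. ∎

The hypothesis holds for orders Morita equivalent to sums of blocks of a finite group $H$, since $HH^1(\mathcal OH)=\bigoplus_h\mathrm{Hom}(C_H(h),\mathcal O)=0$.

**Proposition 8.2.** *Fix a finitely generated pro-$p$ group $D$, an open normal subgroup $Q$, a finite subgroup $\Gamma\le\mathrm{Out}(Q)$ and an integer $n$. Consider the pairs $(G,b)$ with defect group $D$ such that:*

- *$Q\trianglelefteq G$ and $\mathrm{Out}_G(Q)=\Gamma$;*
- *$b$ is a block of $N=O^p(C_G(Q))$;*
- *$|N\cap Q|\le n$.*

*These pairs form finitely many Morita classes.*

*Proof.* We use crossed products, in the spirit of [Kü]. Put
$$Z_0=N\cap Q,\qquad S=D\cap N,\qquad X=G/NQ,\qquad X_p=DN/NQ.$$
The group $X_p$ is Sylow in $X$, and the kernel of $X\to\Gamma$ is a $p$-group. So $|X|$ and $|S|$ are bounded.

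**Step 1: types.** Choose representatives $g_x$ for $x\in X$, with $g_1=1$ and with $g_x\in D$ when $x\in X_p$. Let $\alpha_x$ and $\beta_x$ be the induced automorphisms of $N$ and $Q$. Write
$$g_xg_y=n_{x,y}\,q_{x,y}\,g_{xy},\qquad n_{x,y}\in N,\quad q_{x,y}\in Q,$$
with normalised factors, and with $n_{x,y}\in S$ when $x,y\in X_p$. By associativity,
$$\kappa(x,y,z)=n_{x,y}\,n_{xy,z}\,n_{x,yz}^{-1}\,\alpha_x(n_{y,z})^{-1}$$
is a $3$-cocycle with values in $Z_0$. It is the inverse of the analogous expression in $q$ and $\beta$.

The *type* of $G$ is the isomorphism class of the following data, with $D/Q$ and $\Gamma$ held fixed:

- the groups $X_p\le X$, the map $X\to\Gamma$, the $X$-module $Z_0$, and $\kappa$;
- the group $S\ge Z_0$, with $\alpha_x|_S$ and $n_{x,y}$ for $x,y\in X_p$;
- the map $S\to D/Q$, and the elements $g_xQ$ for $x\in X_p$.

There are finitely many types. Fix one.

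**Step 2: parameters for the algebra.** Let $e$ be a basic idempotent of $\mathcal ONb$, and put $A=e\mathcal ONe$. Choose units $u_x\in\mathcal ONb$ such that $u_xg_x$ commutes with $e$, and put $v_x=eu_xg_x$. Then $\mathcal O[[G]]b$ is Morita equivalent to
$$e\mathcal O[[G]]e=\bigoplus_{x\in X}\bigl(A\otimes_{\mathcal OZ_0}\mathcal O[[Q]]\bigr)v_x. \tag{8.1}$$
Here $v_x$ acts as $\alpha^0_x\otimes\beta_x$, and $v_xv_y=(n^0_{x,y}\otimes q_{x,y})v_{xy}$, where
$$\alpha_x^0(a)=u_x\alpha_x(a)u_x^{-1},\qquad n^0_{x,y}=e\,u_x\alpha_x(u_y)\,n_{x,y}\,u_{xy}^{-1}.$$

We claim that, for suitable $u_x$, the data
$$(A,\;Z_0\to A^\times,\;\alpha^0,\;n^0) \tag{8.2}$$
lie in finitely many isomorphism classes.

Embed $Z_0$ in the coinduced module $J=\mathrm{Map}(X,Z_0)$. There $\kappa^{-1}$ is the coboundary of a normalised cochain $(j_{x,y})$, which we choose depending only on the type. So there is a finite extension $H$ of $X$ by the central product $N\circ_{Z_0}J$, with representatives $h_x$ acting on $N$ as $\alpha_x$ and satisfying
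$$h_xh_y=n_{x,y}\,j_{x,y}\,h_{xy}.$$
The group $Y=H/N$ depends only on the type.

The order $\Lambda=e\mathcal OHe$ is a crossed product of $A$ with $Y$. It is Morita equivalent to $\mathcal OHb$, which is a sum of at most $|Y|$ blocks with defect groups of order at most $|S||Y|$. By (Don), there are finitely many possibilities for $A$ and for the Morita class of $\Lambda$. Since $\mathrm{rank}\,\Lambda=|Y|\,\mathrm{rank}\,A$, there are finitely many possibilities for $\Lambda$ as an algebra. By Lemma 8.1 the same is true as a graded algebra.

The homomorphism $J\to\Lambda^\times$, $j\mapsto je$, has homogeneous values of prescribed degrees that centralise $A$. Two such maps into the same graded algebra differ by an element of $\mathrm{Hom}(J,Z(A)^\times)$. This group is finite, since $Z(A)$ embeds in a finite product of fields.

So there are finitely many graded algebras $\Lambda$ with a map from $J$ as above. In each, fix homogeneous units $w_x$ of degree $h_xN$. We can choose $u_x$ so that $w_x=eu_xh_x$. Then $\alpha^0_x$ is conjugation by $w_x$, and $w_xw_y=n^0_{x,y}j_{x,y}w_{xy}$. This determines (8.2) and proves the claim.

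**Step 3: comparing two pairs.** Let $(G,b)$ and $(G',b')$ have the same type and the same data (8.2). Form a third group $G''$ from the data $(N,\alpha,n)$ of $G$ and the data $(Z_0\hookrightarrow Q,\beta',q')$ of $G'$. That is, $G''$ is the extension of $X$ by $N\circ_{Z_0}Q$ with action $\alpha_x\beta'_x$ and factors $n_{x,y}q'_{x,y}$. It exists because $\kappa=\kappa'$.

By (8.1), $\mathcal O[[G'']]b$ is Morita equivalent to $\mathcal O[[G']]b'$.

On the other hand, $G''/Q=G/Q$, the two outer actions on $Q$ agree, and $O^p(C_{G''}(Q))=N$. The preimage of $D/Q$ in $G''$ is built from the same data as the subgroup $D$ of $G'$. So it is isomorphic to $D$ by a map inducing the identity on $Q$ and on $D/Q$. Proposition 7.1 gives $\mathcal O[[G'']]b\cong\mathcal O[[G]]b$. Thus the two pairs are Morita equivalent. ∎

**Proof of Theorem A.** It suffices to consider minimal pairs with the given $(D,\mathcal F)$. By Proposition 6.2, $|N\cap Q|$ is bounded and there are finitely many possibilities for $Q\le D$. By Lemma 2.1(b), $Q$ and $\mathcal F$ determine $\mathrm{Out}_G(Q)$. Apply Proposition 8.2. ∎

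**Proof of Theorem B.** The group $D$ has finite rank, say $r$, and is virtually torsion-free [DDMS]. So its finite subgroups have bounded order.

For a minimal pair with defect group $D$, this bounds $|D\cap N|$. Hence it bounds $|N\cap Q|$ and the number of components. Proposition 5.1 then bounds $|D:C_D(E)|$, as in the proof of Proposition 6.2. By Lemma 3.2(d), $C_G(E)/QZ$ acts faithfully on $Q/\Phi(Q)$, so it embeds in $\mathrm{GL}_r(p)$. Thus $|D:Q|$ is bounded, and there are finitely many possibilities for $Q$.

The group $\mathrm{Out}(Q)$ is compact $p$-adic analytic [DDMS, Theorem 5.7], so it has finitely many conjugacy classes of finite subgroups. Indeed, their orders are bounded, and for a finite group $X$ the conjugacy classes in the compact space $\mathrm{Hom}(X,\mathrm{Out}(Q))$ are open, because $H^1(X,-)$ vanishes in characteristic zero.

Fix a representative $\Gamma$. There are finitely many extensions of groups of bounded order by $Q$ with outer action in $\Gamma$, because $Z(Q)$ is a finitely generated $\mathbb Z_p$-module and so the relevant groups $H^2$ are finite. Hence there are finitely many triples $(D,Q,\Gamma)$ up to isomorphism. Apply Proposition 8.2. ∎

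## 9. Proof of Theorem D

(1) The construction is related to Reid's example of a metabelian pro-$p$ group carrying infinitely many fusion systems [Re].

Write $D$ as a free pro-$p$ product $\overline{\langle t\rangle}\amalg D_0$. The free group $D_0$ has an automorphism $\sigma$ of prime order $\ell\ne p$. If $p$ is odd, invert a generator. If $p=2$, use $x\mapsto y\mapsto(xy)^{-1}$ on two generators.

For $m=p^n$, the kernel of the map $D\to C_m$ killing $D_0$ is
$$Q=\overline{\langle t^m\rangle}\amalg\coprod_{0\le j<m}t^jD_0t^{-j}.$$
Let $\sigma_j\in\mathrm{Aut}(Q)$ act as $\sigma$ on the $j$th copy of $D_0$, and trivially on the other factors. The $\sigma_j$ commute. Since they fix $t^m$, conjugation by $t$ permutes them cyclically.

As $C_D(Q)=1$, we can form $G_n=\langle\sigma_0,\dots,\sigma_{m-1}\rangle D\le\mathrm{Aut}(Q)$. It has Sylow subgroup $D$, and satisfies $C_{G_n}(Q)=1$ and $G_n/Q\cong C_\ell\wr C_m$. By (2.1), $\mathcal O[[G_n]]$ is a single block, with defect group $D$. It has at least $\ell^m/m$ simple modules, and this is unbounded as $n$ grows.

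(2) Let $G_n=S_p^{\,n}\times\prod_{\mathbb N}(C_p\rtimes C_{p-1})$. The principal blocks of these groups have defect group $\prod_{\mathbb N}C_p$ and isomorphic pro-fusion systems.

By the Künneth formula, the Ext-quiver is the Cartesian product of those of the factors. The principal block of $S_p$ contributes a path on $p-1$ vertices with arrows in both directions. Each other factor contributes an oriented cycle of length $p-1\ge4$. So the largest number of oriented $2$-cycles through a vertex is $2n$. This is a Morita invariant, so the blocks are pairwise inequivalent. ∎
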